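\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cN{\mathcal{N}}
\newcommand\one{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\textbf{\Large Sharp Thresholds for the One-Dimensional Random Attractor}

\vskip 0.2cm
\textbf{\Large and the Rotation Number of the}

\vskip 0.2cm
\textbf{\Large Stochastic Damped Sine-Gordon Equation}

\vskip 1cm
\begin{minipage}[c]{13cm}
\noindent\textbf{Abstract}: We consider the damped sine-Gordon equation with additive noise and Neumann boundary condition. Shen, Zhou and Shen proved that its random attractor is a horizontal curve and that it has a rotation number when the damping $\alpha$ and the diffusion are both large. We show that no condition on the diffusion is needed for the rotation number. On an interval it exists for every forcing and noise if and only if $\alpha\ge2$, and on an arbitrary domain it exists once $\alpha$ is large. For every $\alpha<2$, spatially constant noise of any positive strength produces a whole interval of rotation numbers. On an interval with $\alpha\ge 3$, the attractor is a horizontal curve for every forcing and noise if and only if the first positive eigenvalue $\lambda_1$ of the diffusion operator is at least $1$. On every domain, for large $\alpha$, we obtain a horizontal curve below the threshold $\lambda_1=2$ of the optimal abstract spectral gap condition.
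\end{minipage}
\end{center}

\section{Introduction}

Let $(\Omega,\mathcal F,\PP)$ be the Wiener space of continuous paths $\omega=(W_1,\dots,W_m):\RR\to\RR^m$ vanishing at $0$, with the shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. We study the problem
\begin{equation}\label{main}
du_t+\alpha\,du+(-K\Delta u+\sin u)\,dt=f\,dt+\sum_{j=1}^m h_j\,dW_j\ \text{ in }U,
\qquad \frac{\partial u}{\partial n}=0\ \text{ on }\partial U.
\end{equation}
Here $U\subset\RR^n$ is bounded, open, connected and smooth, $\alpha,K>0$, $f\in H^1(U)$, and the functions $h_j\in H^2(U)$ satisfy the boundary condition. We write $\lambda_1$ for the first positive Neumann eigenvalue of $-K\Delta$; it is proportional to $K$.

Equation \eqref{main} models a Josephson junction driven by a noisy current. Two basic questions about it are whether the long time dynamics takes place on a curve, and whether all solutions have the same mean frequency, called the rotation number. Without noise, a one-dimensional attractor was obtained for large damping and diffusion by Qian, Qin, Wang and Zhu \cite{QQWZ}. Noisy ordinary differential equations were treated by W.~Shen \cite{Sh}. For \eqref{main} itself, Z.~Shen, Zhou and W.~Shen \cite{SZS} constructed a random attractor for all $\alpha,K>0$. Written out explicitly, their hypotheses give a horizontal curve for
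\[
\alpha>2+2\sqrt2\approx4.83,\qquad \lambda_1>6+4\sqrt2\approx 11.66,
\]
and a rotation number for $\alpha>4$, $\lambda_1>8$.

The first question also belongs to the theory of inertial manifolds; see \cite{Liu,LWR} for stochastic wave equations and \cite{An} for general cocycles. Chepyzhov, Kostianko and Zelik \cite{CKZ} found the optimal spectral gap for abstract autonomous damped wave equations with a Lipschitz nonlinearity, extending the parabolic results of Miklav\v ci\v c \cite{Mi} and Romanov \cite{Ro}. For a one-dimensional manifold of \eqref{main} without noise their conditions read $2<\lambda_1\le\alpha^2/3$. The number $2$ cannot be lowered in the abstract setting.

Our aim is to find the true thresholds for \eqref{main}. We prove the following.
\begin{itemize}
\item[(1)] If $U$ is an interval, the random attractor is a random horizontal curve when $\alpha\ge3$, $\lambda_1\ge1$, and also when $\alpha\ge2$, $\lambda_1\ge2$. For every $U$ there is $\Lambda(U)\in[1,2)$ such that the same is true when $\lambda_1>\Lambda(U)$ and $\alpha$ is large (see Theorem \ref{curve}).
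\item[(2)] For \emph{every} $K>0$ the rotation number exists, provided that $U$ is an interval and $\alpha\ge2$, or that $U$ is arbitrary and $\alpha\ge\alpha_0(U,K)$. Any two solutions then stay within a bounded distance of each other (see Theorem \ref{rot}).
\item[(3)] Let $\alpha<2$, and let $f$ and the $h_j$ be constants with some $h_j\neq0$. For every $U$ and $K$, almost surely a whole interval of mean frequencies occurs, and the attractor is not a random horizontal curve (see Theorem \ref{norot}).
\end{itemize}

On an interval, (2) and (3) determine exactly the parameters for which frequency locking holds for all $f$ and $h_j$. Since the attractor need not be a curve when $\lambda_1<1$, (1) and (3) do the same for the horizontal curve, except in the box $2\le\alpha<3$, $1\le\lambda_1<2$, which we leave open. In higher dimensions we do not determine the exact parameter regions.

The value $\alpha=2$ is familiar from the periodically forced pendulum. Levi \cite{Le} and Qian, Shen and Zhang \cite{QSZ} showed that its attractor is a circle in the overdamped range, and Martins \cite{Ma} proved that their bound is optimal by constructing a suitable forcing. Related to (3) are the rotational horseshoes of the deterministic driven pendulum \cite{CLP}, the rotation intervals of random circle endomorphisms \cite{LLR}, and the computer-assisted proof of a positive Lyapunov exponent for the noisy pendulum at one choice of parameters \cite{BCLR}.

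Our proofs use two known ideas. The first is the maximum principle for the telegraph equation \cite{OR,GR}. It fails in dimension four \cite{MOR}, and on general domains we replace it by a cone inherited from the parabolic limit. The second is the use of an indefinite quadratic form, as in \cite{MS,Ro,An}, together with a multiplier, as in the S-procedure of control theory. We get below the spectral gap condition because the linearized nonlinearity is a multiplication operator. Its worst case is described by a subset of $U$, and we let the multiplier depend on that subset.

Section 2 lists the general results that we quote. Section 3 sets up the equation and the quadratic form. Invariant cones are constructed in section 4. The attractor is studied in section 5 and the rotation number in section 6.

\section{General Random Dynamical Systems}

We use the terminology of \cite[Section 2]{SZS}. Thus a random set $\mathcal D$ is \emph{tempered} if $\sup\{\|X\|:X\in \mathcal D(\theta_{-t}\omega)\}$ grows subexponentially as $t\to\infty$. A random set $\cA$ is \emph{invariant} under a random dynamical system $\phi$ if $\phi(t,\omega,\cA(\omega))=\cA(\theta_t\omega)$, and it \emph{attracts} $\mathcal D$ if the Hausdorff semi-distance from $\phi(t,\theta_{-t}\omega,\mathcal D(\theta_{-t}\omega))$ to $\cA(\omega)$ tends to $0$. Invariant null sets of $\Omega$ are discarded without comment. We need three classical theorems.

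\begin{theorem}[Kingman \cite{Ki}]\label{kingman}
Let $\Theta$ be an ergodic measure preserving map of a probability space, and let $a_k$ be measurable functions with $|a_k|\le k$ and $a_{k+l}\le a_k+a_l\circ\Theta^k$. Then $a_k/k$ converges almost surely to a constant.
\end{theorem}

\begin{theorem}[Doob; see {\cite[Section 4.2]{DZ}}]\label{doob}
Suppose that a stochastically continuous Markov semigroup on a Polish space has an invariant probability $\mu$, and that all its transition probabilities at positive times are mutually equivalent. Then they are equivalent to $\mu$, and the stationary process is mixing.
\end{theorem}

\begin{theorem}[Ruelle {\cite[Theorem 5.1]{Ru}}]\label{ruelle}
Let $\Theta$ be an ergodic measure preserving map of a probability space $\mathcal Z$. Let $F_\zeta$, $\zeta\in\mathcal Z$, be a measurable family of maps from the unit ball of $\RR^k$ to $\RR^k$ which fix $0$ and are uniformly bounded in $C^2$. Assume that the Lyapunov exponents of $DF_\zeta(0)$ are finite and that $\lambda<0$ is not one of them. Then for almost every $\zeta$ there is a $C^1$ submanifold through $0$, tangent to the space of vectors with exponent less than $\lambda$, on which
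\[
|F_{\Theta^{l-1}\zeta}\circ\dots\circ F_\zeta(X)|\le C(\zeta)e^{\lambda l}|X|\qquad\text{for all }l\ge1 .
\]
\end{theorem}

\section{Basic Settings}

Write $\av g=|U|^{-1}\int_Ug\,dx$, $\av{g,h}=\av{gh}$ and $\|g\|^2=\av{g^2}$. Let $\dot L^2$ and $\dot H^1$ be the subspaces of functions with mean zero, and put $\tilde g=g-\av g$. Let $A=-K\Delta$ with the Neumann condition. Its eigenvalues are $0=\lambda_0<\lambda_1\le\cdots$, with orthonormal eigenfunctions $e_j$. On $E=H^1(U)\times L^2(U)$ define
\[
\|(u,v)\|_E^2=\av{Au,u}+\|u\|^2+\|v\|^2,\qquad \ell(u,v)=\av u+\alpha^{-1}\av v .
\]
With $\eta_0=(1,0)$, the maps $PX=\ell(X)\eta_0$ and $Q=I-P$ are the projections used in \cite{SZS}. Their ranges are denoted by $E_1$ and $E_2$. When $U$ is an interval we rescale it to $(0,\pi)$, so that $A=-\lambda_1\partial_x^2$ and $e_j=\sqrt2\cos jx$ for $j\ge1$.

\begin{theorem}[{\cite[Sections 3 and 4]{SZS}}]\label{exist}
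For all $\alpha,K>0$, problem \eqref{main} generates a continuous random dynamical system $\phi$ on $E$ which commutes with translation by $2\pi\eta_0$. The semigroup of $u_{tt}+\alpha u_t+Au=0$ decays exponentially on $E_2$. There is an invariant random closed set $\cA$, the random attractor, which is $2\pi\eta_0$-periodic and compact modulo $2\pi\eta_0$. The set $Q\cA$ is tempered, and $\cA$ attracts every random set $\mathcal D$ for which $Q\mathcal D$ is tempered.
\end{theorem}

\begin{lemma}\label{line}
For $r\in\RR$ and $t>0$ there is $X_t(r)\in\phi(t,\theta_{-t}\omega,E_1)$ with $\ell(X_t(r))=r$. Every sequence $t_k\to\infty$ has a subsequence along which $X_{t_k}(r)$ converges to a point of $\cA(\omega)$.
\end{lemma}
\begin{proof}
The map $s\mapsto\ell(\phi(t,\theta_{-t}\omega,s\eta_0))$ is continuous and commutes with adding $2\pi$, so it is onto. The second claim holds because $\cA$ attracts $E_1$ and $\cA(\omega)\cap\{|\ell-r|\le1\}$ is compact.
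\end{proof}

The difference $d=u_1-u_2$ of two solutions with the same $\omega$ satisfies
\begin{equation}\label{lin}
d_{tt}+\alpha d_t+Ad=F,\qquad F=-c(t,x)\,d,\qquad |c|\le1 .
\end{equation}
We put $D=(d,d_t)$, and we shall often consider \eqref{lin} with an arbitrary measurable $c$. For an actual difference we have in addition $|F|\le2|\sin(d/2)|\le 2$, and Duhamel's formula gives
\begin{equation}\label{Qbound}
\|QD(t)\|_E\le Ce^{-a(t-s)}\|QD(s)\|_E+C\qquad(t\ge s)
\end{equation}
with $a,C>0$ depending only on $\alpha,K,U$.

For the rest of this section assume $\alpha\ge2$ and $\lambda_1\ge1$. Put
\[
b=\frac{\alpha^2}4,\qquad B=\Big(I+\frac{A-I}{b}\Big)^{1/2}\ge I\quad\text{on }\dot L^2 .
\]
To $D=(d,d_t)\in E$ we attach the numbers $y=\av d$, $y_t=\av{d_t}$ and the following elements of $\dot H^1$:
\[
\psi=B^{-1}\Big(\tilde d+\frac2\alpha\tilde d_t\Big),\qquad p=\frac{\psi+\tilde d}2,\qquad q=\frac{\psi-\tilde d}2 .
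\]
Define
\begin{align}
\cN&=\av{Bp,p}+\av{Bq,q}=\tfrac12\av{B\tilde d,\tilde d}+\tfrac12\av{B\psi,\psi},\notag\\
V&=\cN-y^2-\frac2\alpha yy_t=\cN+\frac{y_t^2}{\alpha^2}-\ell(D)^2,\label{V}\\
J&=\|p\|^2-\|q\|^2+y_t^2+2b\av{(B-I)p,p}+2b\av{(B+I)q,q}.\notag
\end{align}
Note that $J\ge\cN+y_t^2\ge V$ and that $\cN+y_t^2\le C\|QD\|_E^2$. For $\kappa\in[0,2]$ let
\[
a_\kappa=1+\kappa-\frac{\kappa^2}{\alpha^2},\qquad G_\kappa=(2b-\kappa)(B-I)\ge0,
\]
and for a measurable set $S\subset U$ let
\begin{align*}
I_1&=a_\kappa y^2+\av{(\alpha^2-\kappa+G_\kappa)q,q}-2\av{\one_S(y-q)^2},\\
I_2&=\av{(G_\kappa-\kappa)p,p}+2\av{\one_Sp^2}.
\end{align*}

\begin{lemma}\label{identity}
Along solutions of \eqref{lin},
\begin{equation}\label{dV}
\frac\alpha2\frac{dV}{dt}=\av{F,\psi-y}-J .
\end{equation}
Moreover, for $D\in E$, $\kappa\in[0,2]$ and $S=\{|y-q|>|p|\}$,
\begin{equation}\label{split}
J-\av{|d(\psi-y)|}\ge\kappa V+I_1+I_2 .
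\end{equation}
\end{lemma}
\begin{proof}
Since $A=I+b(B^2-I)$, the mean zero part of \eqref{lin} reads
\[
\frac2\alpha\tilde d_t=B\psi-\tilde d,\qquad
\frac2\alpha B\psi_t=-B\psi+2\tilde d-B^2\tilde d+\frac{\tilde F-\tilde d}{b}.
\]
Pair these equations with $bB\tilde d\in \dot L^2$ and $b\psi\in\dot H^1$ respectively and add. Using $\av{\tilde d,\psi}=\|p\|^2-\|q\|^2$ we get
\[
\frac\alpha2\frac{d\cN}{dt}=-2b\cN+(2b-1)(\|p\|^2-\|q\|^2)+\av{F,\psi}.
\]
The mean of \eqref{lin} gives $\frac\alpha2\frac d{dt}(y^2+\frac2\alpha yy_t)=y_t^2+y\av F$. Subtracting proves \eqref{dV}.

Pointwise, $d(\psi-y)=p^2-(y-q)^2$. Hence
\[
\av{|d(\psi-y)|}=\|p\|^2-y^2-\|q\|^2+2\av{\one_S(y-q)^2}-2\av{\one_Sp^2}.
\]
Substituting this, we find that the left side of \eqref{split} exceeds the right side by $(y_t+\kappa y/\alpha)^2$.
\end{proof}

A single $\kappa$ works for all $S$ under a condition of the usual spectral gap type,
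\begin{equation}\label{gap}
\alpha>2,\qquad\lambda_1>2+\frac4{\alpha^2-4}.
\end{equation}
We carry this case along only so that our theorems contain the whole parameter range of \cite{SZS} in every dimension.

\begin{lemma}\label{gaplemma}
Under \eqref{gap} there are $\kappa\in(0,2)$ and $\epsilon>0$ such that $I_1\ge\epsilon y^2$ and $I_2\ge0$ for all $S$.
\end{lemma}
\begin{proof}
The number $\kappa_0=2b-2\sqrt{b^2-b}\in(0,2)$ satisfies $a_{\kappa_0}=2$, and \eqref{gap} is equivalent to $(2b-\kappa_0)\sqrt{1+(\lambda_1-1)/b}>2b$. So for $\kappa$ slightly above $\kappa_0$ we have $a_\kappa>2$, $\alpha^2-\kappa>2$ and $G_\kappa\ge\kappa$. It remains to note that $\av{\one_S(y-q)^2}\le y^2+\|q\|^2$.
\end{proof}

\section{Existence of Invariant Cones}

In this section we show that two solutions which initially differ by almost a constant never overtake one another.

\begin{definition}
The {\rm cone property} holds if there are $\delta,L>0$ such that, for every measurable $c$ with $|c|\le1$ and every solution of \eqref{lin},
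\[
\|QD(0)\|_E\le\delta\,\ell(D(0))\quad\Longrightarrow\quad\|QD(t)\|_E\le L\,\ell(D(t))\ \text{ for all }t\ge0 .
\]
\end{definition}

\begin{theorem}\label{cone}
The cone property holds in each of the following cases:
\begin{itemize}
\item[(i)] $U$ is an interval, $K>0$ and $\alpha\ge2$;
\item[(ii)] $U$ and $K>0$ are arbitrary and $\alpha\ge\alpha_0(U,K)$, for a suitable constant $\alpha_0(U,K)$;
\item[(iii)] $U$ is arbitrary and \eqref{gap} holds.
\end{itemize}
\end{theorem}

Case (ii) requires the following comparison with a parabolic equation on the time scale $\alpha$.

\begin{lemma}\label{parabolic}
Let $\alpha\ge1$, let $d$ solve \eqref{lin}, and let $z$ solve $\alpha z_t+Az+cz=0$, $z(0)=d(0)$. There is $C_*=C_*(U,K)$ such that for $0\le t\le\alpha$ and $1\le N\le\alpha^2$,
\begin{gather}
\|D(t)\|_E\le e\|D(0)\|_E,\qquad\|d(t)-z(t)\|\le C_*\alpha^{-1/3}\|D(0)\|_E,\label{p1}\\
\|D(\alpha)\|_E\le C_*\sqrt N\Big(e^{-N/16}\|D(0)\|_E+\sup_{\alpha/2\le t\le\alpha}\|d(t)\|\Big).\label{p2}
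\end{gather}
\end{lemma}
\begin{proof}
Assume $\|D(0)\|_E=1$. We have
\[
\frac d{dt}\|D\|_E^2=-2\alpha\|d_t\|^2+2\av{(1-c)d,d_t}\le\frac2\alpha\|d\|^2,
\]
which gives the first bound. The same computation gives $\av{Az,z}+\|z\|^2\le e^2$ on $[0,\alpha]$.

Let $\Pi$ project onto the modes with $\lambda_j\le\alpha^{2/3}$, and set $g=\Pi(d+d_t/\alpha-z)$. By the bounds just proved, $\|d-z-g\|$ and $\|A\Pi d_t\|/\alpha$ are $O(\alpha^{-1/3})$, and $\|g(0)\|\le1/\alpha$. From
\[
\alpha g_t+Ag=\alpha^{-1}A\Pi d_t-\Pi\big(c(d-z)\big)
\]
we get $\alpha\frac d{dt}\|g\|\le\|g\|+C\alpha^{-1/3}$. Gronwall's inequality completes the proof of \eqref{p1}.

For \eqref{p2}, write the equation as $d_{tt}+\alpha d_t+(A+N)d=F_N$, where $\|F_N\|\le2N\|d\|$. Let $\nu=N/(2\alpha)$, so that $\nu\le\alpha/2$ and $\nu^2\le N/4$. Put
\[
\mathcal E_0=\|d_t\|^2+\av{(A+N)d,d},\qquad\mathcal E=\mathcal E_0+2\nu\av{d,d_t}+\nu\alpha\|d\|^2 .
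\]
Then $\mathcal E_0/2\le\mathcal E\le2\mathcal E_0$ and
\begin{align*}
\mathcal E'&=-2(\alpha-\nu)\|d_t\|^2-2\nu\av{(A+N)d,d}+2\av{F_N,d_t+\nu d}\\
&\le-\nu\mathcal E_0+\frac5{2\alpha}\|F_N\|^2\le-\frac\nu2\mathcal E+20\nu N\|d\|^2 .
\end{align*}
Integrate over $[\alpha/2,\alpha]$ and use $\mathcal E(\alpha/2)\le2Ne^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
By homogeneity it suffices to prove $\|D(t)\|_E\le C\ell(D(t))$ for $D(0)$ in a small neighborhood of $\eta_0$, uniformly in $c$.

\emph{Case (i).} Extend $w=e^{\alpha t/2}d$ and $c$ evenly and $2\pi$-periodically in $x$, and let $v_0=\sqrt{\lambda_1}$. Then $w_{tt}-v_0^2w_{xx}=g$, where $g=(b-c)w$ and $0\le b-c\le b+1$. By d'Alembert's formula,
\begin{equation}\label{dal}
w(t,x)=w^0(t,x)+\frac1{2v_0}\int_0^t\int_{x-v_0(t-s)}^{x+v_0(t-s)}g(s,x')\,dx'\,ds .
\end{equation}
The free wave $w^0$ is the sum of its mean $w_0+w_1t$ and a uniformly small function, where $(w_0,w_1)$ is close to $(1,\alpha/2)$. So we may assume $0\le w^0\le2(w_0+w_1t)$. Picard iteration in \eqref{dal} then gives $w\ge0$ and $g\ge0$.

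The mean $\bar w=\av w$ equals $w_0+w_1t+\int_0^t(t-s)\av{g(s)}\,ds$. Thus $\bar w,\bar w'>0$, and $Z=\bar w+\bar w'$ is increasing, with $Z\ge1$. The inner integral in \eqref{dal} is at most $(2v_0(t-s)+2\pi)\av{g(s)}$. Therefore $w\le2\bar w+(\pi/v_0)\bar w'$, and $w,g\le CZ(t)$ on $[0,t]$.

Along characteristics,
\[
(w_t\pm v_0w_x)(t,x)=(w_t\pm v_0w_x)(0,x\pm v_0t)+R_\pm(x),\qquad R_\pm(x)=\int_0^tg(s,x\pm v_0(t-s))\,ds .
\]
Write $R_\pm^2$ as twice an integral over $0<s<s'<t$, and bound the factor at time $s'$ by $CZ(t)$. This yields
\[
\|R_\pm\|^2\le CZ(t)\int_0^t(t-s)\av{g(s)}\,ds\le CZ(t)^2 .
\]
Hence $e^{\alpha t/2}\|D(t)\|_E\le CZ(t)$. On the other hand $e^{\alpha t/2}\ell(D(t))=\bar w/2+\bar w'/\alpha\ge Z(t)/\alpha$.

\emph{Case (ii).} If $z(0)\ge0$, then for $t\le\alpha$ the solution $z$ of Lemma \ref{parabolic} lies between $e^{-1}e^{-tA/\alpha}z(0)$ and $e\,e^{-tA/\alpha}z(0)$. The Neumann heat kernel is continuous and positive on $[\frac12,1]\times\bar U\times\bar U$. So there are $0<c_0<1<C_0$, depending only on $U$ and $K$, such that both $\av{z(t)}$ for $t\in[0,\alpha]$ and $z(t,x)$ for $t\in[\alpha/2,\alpha]$ lie between $c_0\av{z(0)}$ and $C_0\av{z(0)}$. Put $\beta=c_0/(2C_0)$. Choose $N\ge1$, then $R\ge2$, and then $\alpha_0\ge\sqrt N$ so that
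\[
C_*\sqrt Ne^{-N/16}\le\frac{c_0}8,\quad C_*\sqrt N(C_0+1)\le\frac{c_0R}8,\quad
C_*R\alpha_0^{-1/3}\le\frac{\beta c_0}4,\quad\frac{eR}{\alpha_0}\le\frac{c_0}8 .
\]
With $d_\pm$ the positive and negative parts of $d$, the cone
\[
\mathcal K=\{D\in E:\ \av{d_-}\le\beta\av{d_+},\ \|D\|_E\le R\av{d_+}\}
\]
contains a neighborhood of $\eta_0$. Let $\alpha\ge\alpha_0$, and let $D(0)\in\mathcal K$ with $\av{d_+(0)}=1$. Applying the heat kernel bounds to $d_+(0)$ and $d_-(0)$ separately, we get $\av z\ge c_0/2$ on $[0,\alpha]$ and $c_0/2\le z\le C_0$ on $[\alpha/2,\alpha]$. Lemma \ref{parabolic} now gives
\[
\av{d_-(\alpha)}\le\beta c_0/4,\qquad\av{d_+(\alpha)}\ge c_0/4,\qquad\|D(\alpha)\|_E\le Rc_0/4,
\]
so that $D(\alpha)\in\mathcal K\setminus\{0\}$. It also gives $\ell(D(t))\ge c_0/4$ and $\|D(t)\|_E\le eR$ on $[0,\alpha]$. By iteration, $\|D(t)\|_E\le(4eR/c_0)\ell(D(t))$ for all $t\ge0$.

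\emph{Case (iii).} Let $\kappa,\epsilon$ be as in Lemma \ref{gaplemma}, and put $\vartheta=\kappa/\alpha<\alpha/2$. By Lemma \ref{identity}, $(e^{2\vartheta t}V)'\le-(2\epsilon/\alpha)e^{2\vartheta t}y^2$. We may assume $V(0)\le-1/2$. Then $V<0$ for all $t$, hence $\ell(D)>0$, and by \eqref{V}
\[
\frac12+\frac{2\epsilon}\alpha\int_0^te^{2\vartheta s}y^2\,ds\le e^{2\vartheta t}\ell(D(t))^2 .
\]
From $V<0$ we also get $|y|\le2\ell(D)$ and $\|\tilde d\|^2\le2\cN\le2y^2+\frac2\alpha(y^2)_t$. An integration by parts gives
\[
1+\int_0^te^{2\vartheta s}\|d\|^2\,ds\le Ce^{2\vartheta t}\ell(D(t))^2 .
\]
On the modes with $\lambda_j>\alpha^2$ the linear semigroup has norm at most $Ce^{-\alpha t/2}$. By Duhamel's formula and the Cauchy--Schwarz inequality, this part of $D(t)$ is bounded by $C\ell(D(t))$. The finitely many remaining modes obey the same bound, since $\cN+y_t^2/\alpha^2\le\ell(D)^2$.
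\end{proof}

\section{One-dimensional Random Attractor}

\begin{definition}
The attractor $\cA$ is a {\rm random horizontal curve} if almost surely $\cA(\omega)=\{r\eta_0+\Phi^\omega(r):r\in\RR\}$, where $\Phi^\omega:\RR\to E_2$ is $2\pi$-periodic and Lipschitz, with a constant independent of $\omega$.
\end{definition}

In \cite{SZS} the Lipschitz constant is $1$ with respect to an adapted equivalent norm. Here this can be arranged by rescaling the norm of $E_2$.

We say that \emph{condition} (M) holds if $\alpha\ge2$, $\lambda_1\ge1$, and for every measurable $S\subset U$ there is $\kappa\in[0,2]$ such that $I_1\ge0$ and $I_2\ge0$ for all $y\in\RR$ and $p,q\in\dot H^1$.

\begin{lemma}\label{criterion}
Condition {\rm(M)} and the cone property imply that $\cA$ is a random horizontal curve.
\end{lemma}
\begin{proof}
By invariance, any two points of $\cA(\omega)$ have backward orbits in $\cA(\theta_t\omega)$, $t\le0$. Let $D$ be their difference. Since $Q\cA$ is tempered, letting $s\to-\infty$ in \eqref{Qbound} shows that $QD$ is bounded on $(-\infty,0]$. We claim that $V(0)\le0$.

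Suppose that $V(0)>0$. By (M) and \eqref{split}, $J\ge\av{|d(\psi-y)|}$ whenever $V\ge0$, and then $V'\le0$ by \eqref{dV}. Therefore $V$ is nonincreasing and at least $V(0)$ on $(-\infty,0]$. It follows from \eqref{V} that $V$ and $\ell(D)$ are bounded there, so $D$ is bounded in $E$. Choose $t_k\to-\infty$ with $V'(t_k)\to0$. The functions $d(t_k)$ and $\psi(t_k)-y(t_k)$ are bounded in $H^1$. Along a subsequence they converge in $L^2$ to some $d_*$ and $\chi_*$, and $J(t_k)\to J_*\ge V(0)>0$. Since $|F|\le2|\sin(d/2)|$, we obtain
\[
\av{|d_*||\chi_*|}\le J_*\le\av{2|\sin(d_*/2)||\chi_*|}.
\]
But $2|\sin(x/2)|<|x|$ for $x\ne0$. Hence $d_*\chi_*=0$ almost everywhere and $J_*=0$, a contradiction.

By the claim and \eqref{V}, $\ell(D(0))=0$ forces $D(0)=0$. So $\ell$ is injective on $\cA(\omega)$. Lemma \ref{line} then shows that $\cA(\omega)$ contains exactly one point $X(r)$ with $\ell=r$, and that $X_t(r)\to X(r)$ as $t\to\infty$. The cone property, applied to pairs of initial data in $E_1$, gives $\|Q(X_t(r)-X_t(r'))\|_E\le L|r-r'|$. Thus $\Phi^\omega(r)=QX(r)$ is $L$-Lipschitz. It is periodic because $\cA(\omega)$ is.
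\end{proof}

We make three observations that help to verify (M). First, the eigenvalues of $G_\kappa$ are
\begin{equation}\label{gamma}
\gamma_j=(2b-\kappa)\Big(\sqrt{1+\frac{\lambda_j-1}b}-1\Big)=\frac{(2-\kappa/b)(\lambda_j-1)}{1+\sqrt{1+(\lambda_j-1)/b}} .
\end{equation}
They are nondecreasing in $\lambda_j$ and in $b$. Hence \emph{{\rm(M)} persists when $\alpha$ or $K$ is increased}.

Second, let $M$ be an operator on $L^2$ or on $\dot L^2$ with $Me_j=M_je_j$, $M_j>0$, and let $\Sigma\subset U$. Write $g_j=\av{g,e_j}$. Then, for $p$ in the form domain of $M$,
\begin{equation}\label{dual}
\sum_j\frac{g_j^2}{M_j}\le C\|g\|^2\ \text{ for all $g$ supported in }\Sigma
\quad\Longrightarrow\quad\av{\one_\Sigma p^2}\le C\av{Mp,p}.
\end{equation}
To see this, take $g=\one_\Sigma p$ and apply the Cauchy--Schwarz inequality to $\|g\|^2=\sum g_jp_j$.

Third, put $s=\av{\one_S}$ and $\tau=1-s$; we keep this notation throughout the section. A function $g$ supported in $S$ has $g_0^2\le s\|g\|^2$. Also $\alpha^2-\kappa-a_\kappa=(\alpha-\kappa/\alpha)^2-1\ge0$. So \eqref{dual} shows that
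\begin{equation}\label{I1}
\frac s{a_\kappa}+\frac{1-s}{\alpha^2-\kappa}\le\frac12\quad\Longrightarrow\quad I_1\ge0 .
\end{equation}

\begin{lemma}\label{M31}
On an interval, {\rm(M)} holds for $\alpha=3$, $\lambda_1=1$.
\end{lemma}
\begin{proof}
Let $\kappa_*=(9-3\sqrt5)/2<1.15$. As $\kappa$ runs through $[0,\kappa_*]$, the number $\xi=\kappa-\kappa^2/9$ runs through $[0,1]$, and $\kappa\le\kappa_*\xi$. The hypothesis of \eqref{I1} reads
\[
s\le s(\kappa):=\frac{1+\xi}2-\frac{1-\xi^2}{2(8-\kappa-\xi)},
\]
where $s(0)=7/16$ and $s(\kappa_*)=1$. If $s\le7/16$ we take $\kappa=0$, and $I_2\ge0$ is clear. Otherwise we choose $\kappa$ with $s(\kappa)=s$. Then $I_1\ge0$, and $I_2=\av{Mp,p}-2\av{\one_{S^c}p^2}$ with $M_j=2-\kappa+\gamma_j$. By \eqref{dual} it suffices to show that $\sum_{j\ge1}g_j^2/M_j\le1/2$ for every unit vector $g$ supported in $S^c$.

We have $\gamma_1=0$, $\gamma_2=(\sqrt{7/3}-1)(\frac92-\kappa)$ and $\gamma_3=(\sqrt{41}/3-1)(\frac92-\kappa)$. Consequently
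\[
\frac{M_2^{-1}-M_3^{-1}}{M_1^{-1}-M_3^{-1}}=\frac{M_1}{M_2}\Big(1-\frac{\gamma_2}{\gamma_3}\Big)\le0.46\cdot0.54<\frac14,
\]
and therefore
\begin{equation}\label{three}
\sum_{j\ge1}\frac{g_j^2}{M_j}\le\frac1{M_3}+\Big(\frac1{M_1}-\frac1{M_3}\Big)\Big(g_1^2+\frac{g_2^2}4\Big).
\end{equation}
There is $v=k_1e_1+\frac12k_2e_2$ with $k_1^2+k_2^2=1$ and $g_1^2+g_2^2/4=\av{g,v}^2\le\av{\one_{S^c}v^2}$. Here $\av{v^2}\le1$, and
\[
\av{v^4}-\av{v^2}^2=\frac{k_1^4}2+k_1^2k_2^2+\frac{k_2^4}{32}\le\frac12 .
\]
Estimating the covariance of $\one_{S^c}$ and $v^2$ by the Cauchy--Schwarz inequality, we get
\[
g_1^2+\frac{g_2^2}4\le\tau+\sqrt{\frac{s\tau}2}\le\tau+\frac s4+\frac\tau2=\frac32-\frac{5s}4 .
\]
Hence \eqref{three} is at most $1/2$ provided that $\frac32-\frac{5s}4\le1-\frac\kappa2-\frac{\kappa(2-\kappa)}{2\gamma_3}$. With $s=s(\kappa)$ this becomes
\begin{equation}\label{elem}
\frac{5(1-\xi^2)}{8-\kappa-\xi}\le1+\kappa-\frac59\kappa^2-\frac{4\kappa(2-\kappa)}{\gamma_3}.
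\end{equation}
The concave function $(2-\kappa)/(\frac92-\kappa)$ lies below its tangent $(29-10\kappa)/64$ at $\kappa=1/2$. Since $\sqrt{41}/3-1>1.134$, we get $4\kappa(2-\kappa)/\gamma_3\le1.6\kappa-0.55\kappa^2$. The right side of \eqref{elem} is thus at least $1-0.6\kappa-\kappa^2/180\ge1-0.7\xi$. The left side is at most $5(1-\xi^2)/(8-2.15\xi)$. Finally,
\[
(1-0.7\xi)(8-2.15\xi)-5(1-\xi^2)=3-7.75\xi+6.505\xi^2
\]
has negative discriminant. This proves \eqref{elem}.
\end{proof}

\begin{lemma}\label{M22}
On an interval, {\rm(M)} holds for $\alpha=2$, $\lambda_1=2$.
\end{lemma}
\begin{proof}
Now $Be_j=\sqrt2\,je_j$. With $\kappa=2-2\sqrt\tau$ we have
\[
I_1=2\av{\one_{S^c}(y-q)^2}+2\sqrt\tau\av{Bq,q}-\tau y^2,\qquad I_2=2\sqrt\tau\av{Bp,p}-2\av{\one_{S^c}p^2}.
\]
Since $2(y-q)^2+2q^2\ge y^2$, both are nonnegative if $\av{\one_{S^c}p^2}\le\sqrt\tau\av{Bp,p}$ on $\dot H^1$. By \eqref{dual} it is enough to prove
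\begin{equation}\label{weak}
\sum_{j\ge1}g_j^2/j\le\sqrt{2\tau}
\end{equation}
for unit vectors $g$ supported in $S^c$.

We have $g_1^2\le\av{\one_{S^c}(1+\cos2x)}\le\tau+1/\pi$, so the sum is at most $(1+\tau+1/\pi)/2$. This is below $\sqrt{2\tau}$ at $\tau=2/5$ and at $\tau=1$, hence on $[2/5,1]$ by concavity.

For $0<\tau\le2/5$, extend $g$ evenly to the circle with normalized measure. The sum equals $\av{k*g,g}$, where $k(x)=-2\log|2\sin(x/2)|\ge-2\log2>-\sqrt2$. For $\mu\ge\sqrt2$ the set $\{k>\mu\}$ has measure $\frac2\pi\arcsin(\frac12e^{-\mu/2})\le\frac{1.02}\pi e^{-\mu/2}$. Since $|k|\le\mu+(k-\mu)_+$, Schur's test gives
\[
\av{k*g,g}\le\mu\tau+\av{(k-\mu)_+}\le\mu\tau+0.65e^{-\mu/2}.
\]
If $\tau\le1/4$, take $\mu=(2\tau)^{-1/2}$. Because $\mu e^{-\mu/2}\le2/e$, the bound is at most $(\frac12+\frac{1.3}e)\sqrt{2\tau}<\sqrt{2\tau}$. If $1/4\le\tau\le2/5$, take $\mu=\sqrt2$. The bound is then at most $\sqrt2\,\tau+0.321$, which is below $\sqrt{2\tau}$ at both endpoints and hence between them. This proves \eqref{weak}.
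\end{proof}

For a general domain define the following constant, which does not depend on $K$:
\[
\Lambda(U)=\max\Big\{1,\ \sup_{0\ne p\in\dot H^1}\frac{\lambda_1\av{|p^2-\av{p^2}|}}{\av{Ap,p}}\Big\}.
\]

\begin{lemma}\label{Mgen}
We have $\Lambda(U)<2$. If $\lambda_1>\Lambda(U)$, then {\rm(M)} holds for all large $\alpha$.
\end{lemma}
\begin{proof}
If $p\in\dot H^1$ and $\|p\|=1$, then $\av{|p^2-1|}=2\av{(1-p^2)_+}<2$ and $\av{Ap,p}\ge\lambda_1$. A normalized sequence along which the quotient tends to $2$ would be bounded in $H^1$. It would have an $L^2$ limit point with $\|p\|=1$ and $\av{(1-p^2)_+}=1$, which is impossible.

Let $3\epsilon=\min\{1,\lambda_1-\Lambda(U)\}$ and $\kappa=(2s-1)_++\epsilon$. For large $\alpha$ we have $a_\kappa\ge2s+\epsilon/2$, so $s/a_\kappa\le1/(2+\epsilon/2)$, and \eqref{I1} applies uniformly in $S$. Next, $2s\|p\|^2-2\av{\one_Sp^2}\le\av{|p^2-\av{p^2}|}$. Together with the definition of $\Lambda(U)$ and $\lambda_1-1\ge3\epsilon$, this gives
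\begin{equation}\label{limitform}
\av{(A-I)p,p}+2\av{\one_Sp^2}\ge(\kappa+2\epsilon)\|p\|^2\qquad(p\in\dot H^1).
\end{equation}
Fix $N$ with $\lambda_{N+1}\ge4+4/\epsilon$. By \eqref{gamma}, for large $\alpha$ we have $\gamma_j\ge\lambda_j-1-\epsilon$ for all $j\le N+1$ and $\kappa\in[0,2]$. Write $p=p'+p''$, where $p'$ consists of the first $N$ modes. Then
\[
2\av{\one_Sp^2}\ge2\av{\one_S(p')^2}-\epsilon\|p'\|^2-\frac4\epsilon\|p''\|^2 .
\]
Applying \eqref{limitform} to $p'$ we obtain $I_2\ge(\gamma_{N+1}-\kappa-4/\epsilon)\|p''\|^2\ge0$.
\end{proof}

These lemmas combine into the main theorem of the section.

\begin{theorem}\label{curve}
For all $f$ and $h_j$, the attractor $\cA$ is a random horizontal curve in each of the following cases:
\begin{itemize}
\item[(a)] $U$ is an interval, $\alpha\ge3$ and $\lambda_1\ge1$;
\item[(b)] $U$ is an interval, $\alpha\ge2$ and $\lambda_1\ge2$;
\item[(c)] $U$ is arbitrary, $\lambda_1>\Lambda(U)$ and $\alpha\ge\alpha_1(U,K)$, for a suitable constant $\alpha_1(U,K)$;
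\item[(d)] $U$ is arbitrary and \eqref{gap} holds.
\end{itemize}
The Lipschitz constant depends only on $\alpha$, $K$ and $U$.
\end{theorem}
\begin{proof}
Condition (M) follows from its monotonicity in $\alpha$ and $K$ and from Lemmas \ref{M31}, \ref{M22}, \ref{Mgen} and \ref{gaplemma} respectively. Theorem \ref{cone} gives the cone property, so Lemma \ref{criterion} applies.
\end{proof}

\begin{corollary}\label{curvecor}
Let $U$ be an interval and $\alpha\ge3$. Then $\cA$ is a random horizontal curve for all $f$ and $h_j$ if and only if $\lambda_1\ge1$.
\end{corollary}
\begin{proof}
Only necessity remains. Let $\lambda_1<1$, $f=0$ and $h_j=0$. The eigenvalues at the equilibrium $(\pi,0)$ solve $\mu^2+\alpha\mu+\lambda_j-1=0$. Finitely many of them, and at least two, are positive, and the others have nonpositive real part. The nonlinearity is $C^1$ on $E$, so there is a strong unstable manifold of dimension at least two. Its points have bounded backward orbits and therefore lie in $\cA$. The continuous function $\ell$ cannot be injective on such a manifold.
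\end{proof}

\begin{remark}
The example in Corollary \ref{curvecor} works for every $U$ and $\alpha$. It has no noise, and it does not rule out that a particular noise collapses the attractor to a curve when $\lambda_1<1$. Also, unlike the inertial manifold theorems, Theorem \ref{curve} makes no claim about the rate of attraction.
\end{remark}

\section{Rotation Number}

We now show that the cone property alone implies frequency locking, whatever the dimension of the attractor, and that locking breaks down below $\alpha=2$. As in \cite[Definition 6.1 and Theorem 6.4]{SZS}, one null set must serve for all initial data.

\begin{definition}
Problem \eqref{main} has {\rm rotation number} $\rho\in\RR$ if there is a set of full measure such that $P\phi(t,\omega,X)/t\to\rho\eta_0$ as $t\to\infty$ for all $\omega$ in this set and all $X\in E$.
\end{definition}

Averaging \eqref{main} over $U$ gives
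\begin{equation}\label{mean}
\alpha\big(\ell(\phi(t,\omega,X))-\ell(X)\big)=\av ft+\sum_j\av{h_j}W_j(t)-\int_0^t\av{\sin u}\,ds .
\end{equation}

\begin{theorem}\label{rot}
In each of the cases {\rm(i)--(iii)} of Theorem \ref{cone}, problem \eqref{main} has a rotation number for all $f$ and $h_j$. Moreover, there is $C=C(\alpha,K,U)$ such that
\begin{equation}\label{dev}
\sup_{t\ge0}\|\phi(t,\omega,X)-\phi(t,\omega,X')\|_E\le C(1+\|X-X'\|_E)\qquad(X,X'\in E).
\end{equation}
\end{theorem}
\begin{proof}
Let $D$ be the difference of the two solutions, and let $k$ be the least integer with $\ell(D(0))+2\pi k\ge\|QD(0)\|_E/\delta$. The cone property, applied to the solutions starting at $X+2\pi k\eta_0$ and $X'$, gives $\ell(D(t))+2\pi k\ge0$. Exchanging $X$ and $X'$ we conclude that
\[
|\ell(D(t))-\ell(D(0))|\le2\pi+\|QD(0)\|_E/\delta .
\]
Together with \eqref{Qbound} this proves \eqref{dev}.

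Let $a_k(\omega)$ be the supremum of $\int_0^k\av{\sin u}\,ds$ over the solutions starting in $\cA(\omega)$. It is measurable because $\cA$ is a random closed set. Clearly $|a_k|\le k$, and $a_{k+l}\le a_k+a_l\circ\theta_k$ by invariance. Since $\theta_1$ is ergodic, Theorem \ref{kingman} shows that $a_k/k$ tends almost surely to a constant $a_\infty$. Fix such an $\omega$ and any $X\in E$. Since $\cA(\omega)$ is bounded modulo $2\pi\eta_0$, \eqref{mean} and \eqref{dev} show that for the solution starting at $X$ the integral $\int_0^k\av{\sin u}\,ds$ differs from $a_k(\omega)$ by a quantity bounded in $k$. As $W_j(t)/t\to0$ almost surely, $\rho=(\av f-a_\infty)/\alpha$ is the rotation number.
\end{proof}

\begin{theorem}\label{norot}
Let $0<\alpha<2$, let $U$ and $K$ be arbitrary, and let $f,h_1,\dots,h_m$ be constants with some $h_j\ne0$. There are deterministic numbers $\rho_-<\rho_+$ such that, for almost every $\omega$, every $\rho\in[\rho_-,\rho_+]$ equals $\lim_{t\to\infty}\ell(\phi(t,\omega,X))/t$ for some $X\in E$. In particular there is no rotation number. Furthermore, $\cA$ is not a random horizontal curve.
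\end{theorem}

\begin{corollary}
Let $U$ be an interval and $K>0$. Then \eqref{main} has a rotation number for all $f$ and $h_j$ if and only if $\alpha\ge2$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{rot} and \ref{norot}.
\end{proof}

We prepare the proof of Theorem \ref{norot} with two lemmas. The spatially constant solutions form an invariant plane, on which \eqref{main} is the pendulum equation
\begin{equation}\label{pend}
x''+\alpha x'+\sin x=f+\sigma\dot W,\qquad\sigma^2=\sum h_j^2>0 .
\end{equation}
By Girsanov's theorem, the law of a solution on a bounded time interval is equivalent to the law for the linear equation without $\sin x$. It follows that the transition probabilities on the cylinder are equivalent to Lebesgue measure, and that the law of $x$ gives positive mass to every ball of $L^1(0,T)$. An invariant probability $\mu$ on the cylinder exists, because the second moment of $x'$ stays bounded. From now on $x$ denotes the stationary solution, with initial value independent of the noise, lifted to $\RR$. Modulo $2\pi$ it is mixing, by Theorem \ref{doob}. By \eqref{mean}, $\ell(x,x')/t$ tends almost surely to a constant $\rho_0$.

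Any other solution of \eqref{pend} is $x+\xi$, where
\begin{equation}\label{control}
\xi''+\alpha\xi'+\operatorname{Im}\big(\zeta(t)(e^{i\xi}-1)\big)=0
\end{equation}
and $\zeta=e^{ix}$. We consider \eqref{control} for all $\zeta$ in the space $\mathcal Z$ of measurable functions from $[0,\infty)$ to the closed unit disc, with its compact metrizable weak-$*$ topology. Let $\Xi_t^\zeta$ be the solution map in the $(\xi,\xi')$-plane. By the Arzel\`a--Ascoli theorem and uniqueness, $\Xi_t^\zeta X$ and its derivatives in $X$ are jointly continuous in $(\zeta,t,X)$. The map $\Xi_t^\zeta$ fixes $0$ and commutes with translation by $(2\pi,0)$. Since $|\xi''+\alpha\xi'|\le2$, the function $\ell=\xi+\xi'/\alpha$ has bounded derivative along orbits, and the band $\mathcal B=\{|\xi'|\le3/\alpha\}$ is forward invariant and absorbs every horizontal band.

For $\delta>0$ let $\mathcal G_\delta$ be the set of those $\zeta$ for which there is a compact connected set $\Gamma\subset[-1,1]\times[-\delta,\delta]$, meeting both lines $\xi'=\pm\delta$, such that
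\[
|\ell(\Xi^\zeta_tX)|\le1\qquad\text{for all }X\in\Gamma,\ t\ge0 .
\]
Taking Hausdorff limits shows that $\mathcal G_\delta$ is closed.

\begin{lemma}\label{stable}
There is $\delta>0$ such that $e^{ix}\in\mathcal G_\delta$ with positive probability.
\end{lemma}
\begin{proof}
The maps $\Xi^\zeta_1$ are uniformly bounded in $C^2$ on the unit ball and have Jacobian $e^{-\alpha}$. So the two Lyapunov exponents at $0$ are finite and have sum $-\alpha$. Choose $\lambda\in(-\alpha/2,0)$ different from both. Theorem \ref{ruelle} gives a stable manifold with tangent space $E^s(\zeta)\ne\{0\}$.

Suppose that $E^s$ were almost surely contained in the line $\xi'=0$. By stationarity this would hold almost surely at all rational times. A nonzero decaying solution of the linearized equation would then have $\xi'\equiv0$, which is absurd. Hence, with positive probability, the stable manifold contains a $C^1$ arc crossing the line $\xi'=0$ transversally at $0$. Short subarcs of it show that $e^{ix}\in\mathcal G_{1/k}$ for all large $k$, and the lemma follows.
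\end{proof}

Fix this $\delta$. For $T>0$ let $\mathcal O_T$ be the set of those $\zeta$ such that, for all $X\in\mathcal B$, the point $(\xi,\xi')=\Xi_T^\zeta X$ satisfies
\begin{equation}\label{fold}
|\xi'|<\delta;\qquad\xi>5\pi\ \text{ if }\ell(X)=\frac\pi2;\qquad\xi<-3\pi\ \text{ if }\ell(X)=\frac{3\pi}2 .
\end{equation}
This set is open, because $\mathcal B$ is compact modulo translations. Membership in it depends only on $\zeta|_{[0,T]}$.

\begin{lemma}\label{stretch}
If $\alpha<2$, then $\mathcal O_T\ne\emptyset$ for some $T$.
\end{lemma}
\begin{proof}
Let $\xi$ solve $\xi''+\alpha\xi'=|\sin\xi|$ with initial data $(\pi/2,0)$. Then $\xi'>0$ for $t>0$. Suppose that $\xi$ has a finite limit $\xi_\infty$. Integrating the equation shows that $\sin\xi_\infty=0$. For large $t$ the positive function $w=e^{\alpha t/2}(\xi_\infty-\xi)$ then solves $w''+(1-\alpha^2/4+o(1))w=0$. This contradicts Sturm's comparison theorem. So $\xi\to\infty$, and $\ell(\xi,\xi')>5\pi$ at some time $T_2$.

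The function $\xi$ solves \eqref{control} with the real control $\zeta_*=-\operatorname{sgn}\sin\xi$, and so does $2\pi-\xi$. Thus $\Xi_{T_2}^{\zeta_*}$ sends $(\pi/2,0)$ into $\{\ell>5\pi\}$ and $(3\pi/2,0)$ into $\{\ell<-3\pi\}$. On the other hand, $\Xi^0_{T_1}X\to(\ell(X),0)$ uniformly on horizontal bands as $T_1\to\infty$. Use the control $0$ for time $T_1$, then $\zeta_*$ for time $T_2$, and then $0$ for time $T_1$. For large $T_1$ this control satisfies \eqref{fold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norot}]
Fix $T$ as in Lemma \ref{stretch} and let $\zeta=e^{ix}$. Call a time $t\in\{0,T,2T,\dots\}$ \emph{good} if $\zeta(t+\cdot)\in\mathcal O_T$ and $\zeta(t+T+\cdot)\in\mathcal G_\delta$.

We first show that $0$ is good with positive probability. Every point of the disc is an average of two points of the circle, so the functions $e^{i\chi}$, with $\chi$ a real step function, are dense in $\mathcal Z$. Hence there are such a $\chi$ and an $\epsilon\in(0,T)$ for which $\mathcal O_T$ contains every element of $\mathcal Z$ within distance $3\epsilon$ of $e^{i\chi}$ in $L^1(0,T)$. The event $\|x-\chi\|_{L^1(0,T-\epsilon)}<\epsilon$ has positive probability and implies $\zeta\in\mathcal O_T$. Given the path up to time $T-\epsilon$, the state at time $T$ has a law equivalent to $\mu$. By the Markov property and Lemma \ref{stable}, $\zeta(T+\cdot)\in\mathcal G_\delta$ has positive conditional probability. This proves the assertion. By the ergodic theorem, the good times $t_1<t_2<\cdots$ almost surely satisfy $j/t_j\to\nu$, with a deterministic $\nu>0$. By Fubini's theorem, for almost every $\omega$ we can fix an initial value for $x$ such that this holds and $\ell(x,x')/t\to\rho_0$.

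Let $r\in[-1,1]$ and $k_j=\lfloor(j-1)r\rfloor$, so that $k_1=0$ and $|k_{j+1}-k_j|\le1$. We construct nested compact segments $\Sigma_j$ of the line $\xi'=0$ with
\begin{equation}\label{nested}
\ell(\Xi^\zeta_{t_j}\Sigma_j)=2\pi k_j+[\pi/2,3\pi/2].
\end{equation}
The segment $\Sigma_1$ exists by the intermediate value theorem, since $(0,0)$ and $(2\pi,0)$ are fixed. Suppose that $\Sigma_j$ is given. By \eqref{fold}, its image at time $t_j+T$ is a path in the strip $|\xi'|<\delta$ that visits both $\{\xi<2\pi k_j-3\pi\}$ and $\{\xi>2\pi k_j+5\pi\}$. Let $\Gamma$ be the continuum associated with $\zeta(t_j+T+\cdot)\in\mathcal G_\delta$. A path joining the left and right sides of a rectangle meets every continuum in it joining the top and the bottom. So our path meets $\Gamma+(2\pi k,0)$ for each integer $k$ with $k_j-1\le k\le k_j+2$. The orbit through such an intersection point satisfies $|\ell-2\pi k|\le1$ at all later times, in particular at $t_{j+1}$. Take $k=k_{j+1}$ and $k=k_{j+1}+1$. Since $1<\pi/2$, the intermediate value theorem provides $\Sigma_{j+1}\subset\Sigma_j$ satisfying \eqref{nested}.

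Let $X\in\bigcap_j\Sigma_j$. Since $\ell$ has bounded derivative along orbits and $t_{j+1}/t_j\to1$, \eqref{nested} gives $\ell(\Xi_t^\zeta X)/t\to2\pi\nu r$. The corresponding solution $x+\xi$ has mean frequency $\rho_0+2\pi\nu r$. So we may take $\rho_\pm=\rho_0\pm2\pi\nu$.

Finally, suppose that $\cA$ is a random horizontal curve. The points $X_t(r)$ of Lemma \ref{line} are spatially constant, so the whole curve lies in the invariant plane, where $\phi$ is injective. In the coordinate $\ell$, the map $\phi(T,\theta_{t_j}\omega,\cdot)$ from $\cA(\theta_{t_j}\omega)$ to $\cA(\theta_{t_j+T}\omega)$ is a continuous injection of $\RR$ which commutes with adding $2\pi$. It is therefore increasing. But for large $j$ the curve $\cA(\theta_{t_j}\omega)=\phi(t_j,\omega,\cA(\omega))$ lies in $\mathcal B$ in the coordinates $(\xi,\xi')$. By \eqref{fold}, the order of its points with $\xi+\xi'/\alpha=\pi/2$ and $3\pi/2$ is then reversed, provided that $\delta\le\alpha$. We may assume this, since the proof of Lemma \ref{stable} gives arbitrarily small $\delta$. This contradiction completes the proof.
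\end{proof}

\begin{remark}
The initial data constructed in Theorem \ref{norot} depend on $\omega$, and this cannot be avoided in the invariant plane. Indeed, the transition probabilities of \eqref{pend} are equivalent to $\mu$, so each fixed initial value has mean frequency $\rho_0$ almost surely. What fails for $\alpha<2$ is the simultaneous locking of all solutions driven by one realization of the noise, which is the property established in \cite{SZS} and in Theorem \ref{rot}.
\end{remark}

\end{document}
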